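\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\lb}{\label}
\newcommand{\f}{\frac}
\newcommand{\s}{{\mathrm{s}}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
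\title{Absolute Continuity of Reflectionless Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert transform, reflectionless measure, singular spectrum, F.~and M.~Riesz theorem}
\subjclass[2020]{42A50, 30E20, 47B36}

\begin{abstract}
Let $\fre$ be any bounded Borel subset of $\bbR$. We prove that all measures reflectionless on $\fre$ are absolutely continuous on $\fre$ if and only if no nonzero singular measure on $\fre$ has its Hilbert transform in $L^1(\fre)$. We find the exact upper bound for the singular mass on any given set, and we describe all possible singular parts. The property in question is not preserved by $C^1$ changes of variable, so no density condition can characterize it.
\end{abstract}

\maketitle

\section{Introduction} \lb{s1}

Our subject is the singular part of a measure whose Hilbert transform vanishes on a given set. A \emph{measure} will be a finite positive Borel measure on $\bbR$, and a \emph{real measure} a difference of two of these. We write $\nu_\s$ for the singular part of $\nu$ and $\norm{\nu}$ for its total variation. A \emph{null set} is a set of Lebesgue measure zero. The Stieltjes and Hilbert transforms of $\nu$ are
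\begin{equation} \lb{1.1}
F_\nu(z)=\int \f{d\nu(t)}{t-z} \qquad\qquad H_\nu(x)=\f{1}{\pi}\,\Real F_\nu(x+i0)
\end{equation}
the second being defined for a.e.\ $x$. When $d\nu=f\,dx$, we write $F_f$ and $H_f$. Throughout, $\fre\subset\bbR$ is a bounded Borel set.

\begin{definition}
A measure, $\mu$, is \emph{reflectionless} on $\fre$, written $\mu\in\calR(\fre)$, if $H_\mu=0$ a.e.\ on $\fre$. We call $\fre$ an \emph{AC set} if $\mu_\s(\fre)=0$ for every $\mu\in\calR(\fre)$.
\end{definition}

By Remling's theorem \cite{Rem}, the right limits of any bounded Jacobi matrix have spectral measures which are reflectionless on the essential support of its a.c.\ spectrum. So one wants to know which sets are AC sets.

Sodin--Yuditskii \cite{SY} proved absolute continuity of reflectionless measures supported on a set that is homogeneous in Carleson's sense. For extensions, see Gesztesy--Zinchenko \cite{GZ} and, for Widom sets with the Direct Cauchy Theorem, \cite{PY,Yud}. Poltoratski--Remling \cite[Theorems~1.1 and 1.2]{PR} treated general $\fre$. They proved that if $\mu\in\calR(\fre)$, then
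\begin{equation} \lb{1.2}
\lim_{r\downarrow0}\, (2r)^{-1}\abs{\fre\cap(x-r,x+r)}=0 \qquad\text{for $\mu_\s$-a.e.\ $x$}
\end{equation}
and that for each real $\theta\in L^\infty(\fre)$, extended by zero,
\begin{equation} \lb{1.3}
\lim_{y\downarrow0}\,\Real F_\theta(x+iy) \text{ exists and is finite for $\mu_\s$-a.e.\ $x$}
\end{equation}
They also showed that some $\mu\in\calR(\fre)$ has an atom at $x$ if and only if
\begin{equation} \lb{1.4}
\int_\fre \f{dt}{\abs{t-x}}<\infty
\end{equation}
Poltoratski--Simon--Zinchenko \cite{PSZ} replaced the vanishing of $H_\mu$ by a size condition: for homogeneous $\fre$, one has $\mu_\s(\fre)=0$ as soon as
\begin{equation} \lb{1.5}
\abs{\{x\in\fre\mid\abs{H_\mu(x)}>t\}}=o(1/t) \qquad (t\to\infty)
\end{equation}
In the other direction, Nazarov--Volberg--Yuditskii \cite{NVY} constructed sets on which a singular continuous part does occur; see Li \cite{Li} for a recent completion of their argument for Widom sets. To our knowledge, a necessary and sufficient condition on a general set has been available only for atoms. Our main result is

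\begin{theorem} \lb{T1.1}
For any bounded Borel set, $\fre$, the following are equivalent:
\begin{itemize}
\item[(a)] $\fre$ is an AC set.
\item[(b)] $\int_\fre\abs{H_\sigma}\,dx=\infty$ for every singular measure $\sigma\neq0$ carried by $\fre$.
\item[(c)] Every real measure, $\nu$, with $\int_\fre\abs{H_\nu}\,dx<\infty$ has $\abs{\nu_\s}(\fre)=0$.
\item[(d)] Any two measures whose Hilbert transforms agree a.e.\ on $\fre$ have the same singular part on $\fre$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. Thus a size condition, as in \cite{PSZ}, governs the problem for all sets, and the space in which to measure size is $L^1(\fre)$.

\smallskip
2. With $\bbR$ in place of $\fre$, (c) is a form of the F.~and M.~Riesz theorem. The AC sets are exactly the sets to which that theorem localizes.
\end{remarks}

A bounded two-sided Jacobi matrix is called reflectionless on $\fre$ if the spectral measure of each basis vector $\delta_n$ lies in $\calR(\fre)$.

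\begin{corollary} \lb{C1.2}
Let $\fre$ be compact with $\abs{\fre}>0$. If {\rm(b)} holds, every Jacobi matrix reflectionless on $\fre$ is purely absolutely continuous on $\fre$. If {\rm(b)} fails, some Jacobi matrix reflectionless on $\fre$, with spectrum contained in $\fre$, has a nonzero singular part.
\end{corollary}

Behind Theorem~\ref{T1.1} is an identity. For a Borel set $A\subset\bbR$, let
\begin{equation} \lb{1.6}
I_\fre(A)=\inf_\sigma\ \pi\int_\fre\abs{H_\sigma}\,dx
\end{equation}
where $\sigma$ runs through the singular probability measures carried by $A$.

\begin{theorem} \lb{T1.3}
For every Borel set $A\subset\bbR$,
\begin{equation} \lb{1.7}
\sup\{\mu_\s(A)\mid \mu\in\calR(\fre),\ \norm{\mu}\leq1\}=\exp\bigl(-\tfrac12 I_\fre(A)\bigr)
\end{equation}
If $\fre$ is compact and $\emptyset\neq A\subset\fre$, then, when this number is positive, it is also the supremum over the probability measures in $\calR(\fre)$ supported on $\fre$.
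\end{theorem}

\begin{remark}
For $A=\{x\}$, $I_\fre(A)$ is the integral in \eqref{1.4}. For an atom at the end of a system of intervals, the value \eqref{1.7} appears in Yuditskii \cite{Yud}.
\end{remark}

We can also say exactly which singular parts occur. For a singular measure, $\sigma$, let
\begin{equation} \lb{1.8}
M_\fre(\sigma)=\sup_\theta \int \exp\biggl(\f12\int\f{\theta(t)\,dt}{t-x}\biggr)\,d\sigma(x)
\end{equation}
The supremum is over real Borel functions with $\abs{\theta}\leq\chi_L$ for some compact $L\subset\fre$ with $\sigma(L)=0$, so no principal values are involved.

\begin{theorem} \lb{T1.4}
A singular measure, $\sigma$, equals $\mu_\s$ for some $\mu\in\calR(\fre)$ if and only if $M_\fre(\sigma)<\infty$. In that case,
\begin{equation} \lb{1.9}
\min\{\norm{\mu}\mid\mu\in\calR(\fre),\ \mu_\s=\sigma\}=M_\fre(\sigma)
\end{equation}
\end{theorem}

\begin{theorem} \lb{T1.5}
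For a singular measure, $\sigma$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sigma\ll\mu$ for some $\mu\in\calR(\fre)$.
\item[(ii)] There is $f\geq0$ with $\int f\,dx=\norm{\sigma}$ and $H_f=H_\sigma$ a.e.\ on $\fre$.
\item[(iii)] $\sigma\ll\abs{\nu}$ for some real measure, $\nu$, with $\int_\fre\abs{H_\nu}\,dx<\infty$.
\item[(iv)] For each real $\theta\in L^\infty(\fre)$, $\lim_{y\downarrow0}\Real F_\theta(x+iy)$ exists and is finite for $\sigma$-a.e.\ $x$.
\item[(v)] $\sigma(K)=0$ for every compact null set $K$ with $I_\fre(K)=\infty$.
\end{itemize}
\end{theorem}

In particular, the necessary condition \eqref{1.3} of Poltoratski--Remling is also sufficient. From (iii)$\Rightarrow$(i) and \eqref{1.2}, we get

\begin{corollary} \lb{C1.6}
If $\nu$ is a real measure with $\int_\fre\abs{H_\nu}\,dx<\infty$, then $\fre$ has density zero at $\abs{\nu_\s}$-a.e.\ point.
\end{corollary}

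By \cite[Theorem~1.6]{PSZ}, this is false if integrability is weakened to \eqref{1.5}.

We turn to geometry. Let $K\neq\emptyset$ be a compact null set with convex hull $[a,b]$. In each \emph{gap} of $K$, that is, each bounded component $G$ of $\bbR\setminus K$, pick a point $m_G$ which divides $\fre\cap G$ into two parts of equal Lebesgue measure. For $x\in K$, let
\begin{equation} \lb{1.10}
U(x)=\int_{\fre\setminus[a,b]}\f{dt}{\abs{t-x}}+\sum_G\int_{\fre\cap G}\f{\abs{t-m_G}}{\abs{t-x}\,\abs{m_G-x}}\,dt
\end{equation}

\begin{theorem} \lb{T1.7}
We have $\inf_K U\leq I_\fre(K)\leq\sup_K U$.
\end{theorem}

This settles the matter whenever $U$ has the same order of magnitude at all points of $K$. Here are two consequences.

\begin{theorem} \lb{T1.8}
Let $K$ be the middle thirds Cantor set and let $0<\veps_k\leq\f12$. Form $\fre^{(1)}$ by adding to $K$, in each gap of length $3^{-k}$, the concentric closed interval of length $\veps_k3^{-k}$. Form $\fre^{(2)}$ by adding instead two closed intervals of half that length, centered at the points which trisect the gap. Then
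\begin{equation} \lb{1.11}
\begin{split}
\fre^{(1)}\text{ is an AC set}&\Leftrightarrow\sum\veps_k^2=\infty\\
\fre^{(2)}\text{ is an AC set}&\Leftrightarrow\sum\veps_k=\infty
\end{split}
\end{equation}
For either set, a reflectionless measure can have an atom in the set if and only if $\sum\veps_k<\infty$.
\end{theorem}

So a compact set can allow singular continuous parts while forbidding atoms. Next, homogeneity cannot be relaxed to any lower density bound that tends to zero.

\begin{theorem} \lb{T1.9}
Let $\omega(r)>0$ tend to $0$ as $r\downarrow0$. There is a compact set, $\fre$, which is not an AC set, and $r_0>0$, so that $\abs{\fre\cap(x-r,x+r)}\geq r\omega(r)$ for all $x\in\fre$ and $0<r<r_0$.
\end{theorem}

Homogeneity and the conditions in \eqref{1.2} and \eqref{1.4} survive bi-Lipschitz maps of $\bbR$. Our last result shows that no condition with this invariance characterizes AC sets. In this sense, the cancellation in (b) cannot be avoided.

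\begin{theorem} \lb{T1.10}
Let $\omega$ be a concave modulus of continuity. Consider the $C^1$ diffeomorphisms, $f$, of $\bbR$ with $f'>0$ and $\abs{f'(x)-f'(t)}\leq C_f\,\omega(\abs{x-t})$.
\begin{itemize}
\item[(1)] If $\int_0^1\omega(r)\,\f{dr}{r}<\infty$, then for each such $f$, $\fre$ is an AC set if and only if $f(\fre)$ is.
\item[(2)] If $\int_0^1\omega(r)^2\,\f{dr}{r}=\infty$, there are such an $f$ and a compact $\fre$ so that $f(\fre)$ is an AC set and $\fre$ is not.
\end{itemize}
\end{theorem}

We do not determine what happens for the moduli between these two classes.

Several of our tools are borrowed. The idea of altering $\arg F_\mu$ on $\fre$ is the one Poltoratski--Remling \cite{PR} use for \eqref{1.2}--\eqref{1.4}. What we add is that the alteration conserves mass, and that the resulting inequality, \eqref{2.4} below, is the only constraint on the singular part. The duality argument for this is in the spirit of Helson--Szeg\H{o} \cite{HS}. We also use Clark's isometry \cite{Cla}, the classical peak function proof of the F.~and M.~Riesz theorem, and a lemma of Rainwater \cite{Rai}. The gain from placing mass at the zeros of the Hilbert transform of a Cantor measure, which is responsible for the square in \eqref{1.11}, was exploited for two weight inequalities by Lacey--Sawyer--Uriarte-Tuero \cite{LSU}.

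Section~\ref{s2} contains the proof of Theorem~\ref{T1.3}, and Section~\ref{s3} that of Theorem~\ref{T1.4}. In Section~\ref{s4}, we prove Theorem~\ref{T1.5} and deduce Theorem~\ref{T1.1} and Corollary~\ref{C1.2}. Theorems~\ref{T1.7}--\ref{T1.9} are proven in Section~\ref{s5}, and Theorem~\ref{T1.10} in Section~\ref{s6}.

\section{Proof of Theorem~\ref{T1.3}} \lb{s2}

We use the following standard facts. An analytic function, $F$, on $\bbC_+=\{z\mid\Ima z>0\}$ with $\Ima F\geq0$ and $-iyF(iy)\to m<\infty$ as $y\to\infty$ is $F_\mu$ for a measure of mass $m$. The a.c.\ part of $\mu$ has density $\pi^{-1}\Ima F(x+i0)$. So if $\sigma$ is singular, its transform has real boundary values $F_\sigma=\pi H_\sigma$ a.e. If $\mu\neq0$, the boundary values of $F_\mu$ are finite and nonzero a.e., and $\arg F_\mu\in[0,\pi]$ is the Poisson integral of its boundary values. Thus, for $\mu\neq0$,
\begin{equation} \lb{2.1}
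\mu\in\calR(\fre)\Leftrightarrow\arg F_\mu(x+i0)=\f{\pi}{2}\ \text{ for a.e.\ $x\in\fre$}
\end{equation}
Vague convergence will mean weak-$*$ convergence in $C_0(\bbR)^*$. The first lemma is well known.

\begin{lemma} \lb{L2.1}
Suppose $\mu_n\in\calR(\fre_n)$, $\abs{\fre\setminus\fre_n}\to0$, and $\mu_n\to\mu$ vaguely. Then $\mu\in\calR(\fre)$.
\end{lemma}

\begin{proof}
We may suppose $\mu\neq0$. Then $\arg F_{\mu_n}\to\arg F_\mu$ pointwise on $\bbC_+$. These functions are uniformly bounded, so their boundary values converge weak-$*$ in $L^\infty$. Now use \eqref{2.1}.
\end{proof}

For a Borel set $B$, let $\calT(B)$ be the convex set of real Borel functions, $\theta$, with $\abs{\theta}\leq\chi_L$ for some compact $L\subset B$. For such $\theta$, define
\begin{equation} \lb{2.2}
\varphi_\theta(z)=\exp\bigl(\tfrac12F_\theta(z)\bigr)
\end{equation}
This function is analytic off $L$, positive on $\bbR\setminus L$, and equal to $1$ at infinity. Its argument on $\bbC_+$ is the Poisson integral of $\f{\pi}{2}\theta$. If $\sigma$ is supported on a compact set disjoint from $L$, Fubini's theorem gives
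\begin{equation} \lb{2.3}
\int F_\theta\,d\sigma=-\int\theta F_\sigma\,dx
\end{equation}

\begin{lemma} \lb{L2.2}
Let $\mu\neq0$ be a measure and $\abs{\theta}\leq\chi_L$ with $L$ compact. Suppose $0\leq\arg F_\mu+\f{\pi}{2}\theta\leq\pi$ a.e.\ on $\bbR$. Then $\varphi_\theta F_\mu=F_\nu$ for a measure, $\nu$, with $\norm{\nu}=\norm{\mu}$, and $d\nu=\varphi_\theta\,d\mu$ on $\bbR\setminus L$. In particular, if $\mu\in\calR(\fre)$ and $L\subset\fre$, then for all real $\theta$ with $\abs{\theta}\leq\chi_L$,
\begin{equation} \lb{2.4}
\int_{\bbR\setminus L}\varphi_\theta\,d\mu\leq\norm{\mu}
\end{equation}
\end{lemma}

\begin{proof}
The bounded harmonic function $\arg F_\mu+\arg\varphi_\theta$ has boundary values in $[0,\pi]$, so $\Ima(\varphi_\theta F_\mu)\geq0$ on $\bbC_+$. Since $\varphi_\theta(\infty)=1$, we get $\nu$ and its mass. If $J$ is a compact interval disjoint from $L$, then
\[
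F_\nu(z)-\int_J\f{\varphi_\theta(t)\,d\mu(t)}{t-z}
=\varphi_\theta(z)\int_{\bbR\setminus J}\f{d\mu(t)}{t-z}+\int_J\f{\varphi_\theta(z)-\varphi_\theta(t)}{t-z}\,d\mu(t)
\]
The right side is analytic and real on the interior of $J$, so $d\nu=\varphi_\theta\,d\mu$ there. The last assertion follows by \eqref{2.1}.
\end{proof}

\begin{proposition} \lb{P2.3}
Let $\mu\in\calR(\fre)$ with $\norm{\mu}\leq1$, and let $K$ be a compact null set with $\mu(K)>0$. Let $\sigma=\mu(K)^{-1}\mu\restriction K$. Then
\begin{equation} \lb{2.5}
\mu(K)\leq\exp\biggl(-\f12\int_\fre\abs{F_\sigma}\,dx\biggr)
\end{equation}
\end{proposition}

\begin{proof}
For compact $L\subset\fre\setminus K$, take $\theta=-\chi_L\sgn F_\sigma$. By \eqref{2.3}, Jensen's inequality, and \eqref{2.4},
\[
\exp\biggl(\f12\int_L\abs{F_\sigma}\,dx\biggr)=\exp\biggl(\f12\int F_\theta\,d\sigma\biggr)\leq\int\varphi_\theta\,d\sigma\leq\f{1}{\mu(K)}
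\]
Take the supremum over $L$.
\end{proof}

\begin{proposition} \lb{P2.4}
Let $\sigma$ be a singular probability measure with $I=\int_\fre\abs{F_\sigma}\,dx<\infty$. Then there are $\mu\in\calR(\fre)$ and $h\in L^2(\sigma)$, $h\geq0$, with
\begin{equation} \lb{2.6}
\norm{\mu}\leq1 \qquad d\mu\geq h^2\,d\sigma \qquad \int h^2\,d\sigma\geq e^{-I/2}
\end{equation}
If $\fre$ is compact and carries $\sigma$, then $\mu$ can be taken to be a probability measure supported on $\fre$.
\end{proposition}

\begin{proof}
Pick compact null sets $K_1\subset K_2\subset\cdots$ with $\sigma(K_j)\to1$, and let $\sigma_j=\sigma\restriction K_j$. By the weak type inequality of Loomis \cite{Loo}, $F_{\sigma_j}\to F_\sigma$ in Lebesgue measure on $\bbR$. Passing to a subsequence and using Egorov's theorem, we find compact sets $L_n\subset\fre\setminus\bigcup_jK_j$ with $\abs{\fre\setminus L_n}\to0$, on each of which the convergence is uniform.

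Let $\theta_n=\chi_{L_n}\sgn F_\sigma$. Almost everywhere, either $F_\sigma>0$ and $\arg F_\sigma=0$, or $F_\sigma<0$ and $\arg F_\sigma=\pi$. So $\arg F_\sigma+\f{\pi}{2}\theta_n=\f{\pi}{2}$ a.e.\ on $L_n$. By Lemma~\ref{L2.2}, $\varphi_{\theta_n}F_\sigma$ is the transform of a probability measure $\mu_n\in\calR(L_n)$. Since $\sigma(L_n)=0$,
\begin{equation} \lb{2.7}
d\mu_n\geq h_n^2\,d\sigma \qquad\text{where}\quad h_n=\exp\bigl(\tfrac14F_{\theta_n}\bigr)
\end{equation}
By Jensen's inequality and \eqref{2.3},
\[
\int h_n\,d\sigma\geq\sigma(K_j)\exp\biggl(-\f{1}{4\sigma(K_j)}\int\theta_nF_{\sigma_j}\,dx\biggr)
\]
Letting $j\to\infty$, we get $\int h_n\,d\sigma\geq e^{-I/4}$.

By \eqref{2.7}, the $h_n$ lie in the unit ball of $L^2(\sigma)$. Along a subsequence, $h_n\to h$ weakly and $\mu_n\to\mu$ vaguely. By Lemma~\ref{L2.1}, $\mu\in\calR(\fre)$. For $0\leq u\in C_0(\bbR)$,
\[
\int uh^2\,d\sigma\leq\liminf_{n\to\infty}\int uh_n^2\,d\sigma\leq\int u\,d\mu
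\]
and $\int h^2\,d\sigma\geq(\int h\,d\sigma)^2\geq e^{-I/2}$. This proves \eqref{2.6}. If $\fre$ is compact and carries $\sigma$, then by Lemma~\ref{L2.2}, each $\mu_n$ is a probability measure on $\fre$, and hence so is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
$\mu_\s(A)$ is the supremum of $\mu(K)$ over compact null sets $K\subset A$. So Proposition~\ref{P2.3} gives $\leq$ in \eqref{1.7}. If $\sigma$ is carried by $A$, the measure in Proposition~\ref{P2.4} has $\mu_\s(A)\geq e^{-I/2}$. This gives $\geq$ and the final assertion.
\end{proof}

The proof also shows that
\begin{equation} \lb{2.8}
I_\fre(A)=\inf\{I_\fre(K)\mid K\subset A\text{ is a compact null set}\}
\end{equation}

\section{Prescribed Singular Parts} \lb{s3}

We prove Theorem~\ref{T1.4} in two steps. First we find a reflectionless measure of the right mass which dominates $\sigma$. Then we trade its surplus singular part for an a.c.\ measure without changing the Hilbert transform on $\fre$.

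\begin{proposition} \lb{P3.1}
If $\sigma$ is singular and $M=M_\fre(\sigma)<\infty$, there is $\mu\in\calR(\fre)$ with $\mu\geq\sigma$ and $\norm{\mu}\leq M$.
\end{proposition}

\begin{proof}
Pick increasing compact null sets $K_n$ whose union carries $\sigma$, and compact sets $L_n\subset\fre\setminus\bigcup_jK_j$ with $\abs{\fre\setminus L_n}\to0$. Fix $n$, and let $\sigma_n=\sigma\restriction K_n$. Choose a bounded open set $O\supset L_n$, whose closure misses $K_n$, with
\[
\int_{O\setminus L_n}\f{dt}{\abs{t-x}}\leq\f2n \qquad\text{for all $x\in K_n$}
\]
Put $M_n=e^{1/n}M$. Splitting $\theta$ into its parts on and off $L_n$, we see that
\begin{equation} \lb{3.1}
\int\varphi_\theta\,d\sigma_n\leq M_n \qquad\text{for all $\theta\in\calT(O)$}
\end{equation}
In particular, $M_n\geq\norm{\sigma_n}$. On the real space $C_0(\bbR)$, consider the sublinear functional
\[
p(u)=(M_n-\norm{\sigma_n})\sup_\bbR u
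\]
We claim that for real $\beta\in C_c^\infty(O)$,
\begin{equation} \lb{3.2}
-\int H_\beta\,d\sigma_n\leq p(H_\beta)
\end{equation}

To see this, let $s>\sup H_\beta$, so $s>0$, and put $\psi=1-(\pi s)^{-1}F_\beta$. This function is continuous on the closed half-plane, has positive real part there, and tends to $1$ at infinity. On $\bbR$, it is real off the support of $\beta$. Hence $\theta=\f{2}{\pi}\arg\psi$ lies in $\calT(O)$. The functions $\log\psi$ and $\f12F_\theta$ have the same imaginary part and vanish at infinity, so $\psi=\varphi_\theta$. On $K_n$, $\psi=1-H_\beta/s$. Thus \eqref{3.1} reads
\[
-\int H_\beta\,d\sigma_n\leq s(M_n-\norm{\sigma_n})
\]
which proves \eqref{3.2}.

By the Hahn--Banach theorem, the functional $H_\beta\mapsto-\int H_\beta\,d\sigma_n$ has a linear extension to $C_0(\bbR)$ dominated by $p$. Since $p(u)=0$ for $u\leq0$, the extension is a positive measure, $\nu_n$, and $\norm{\nu_n}\leq M_n-\norm{\sigma_n}$. So $\mu_n=\sigma_n+\nu_n$ has mass at most $M_n$ and
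\begin{equation} \lb{3.3}
\int H_\beta\,d\mu_n=0 \qquad\text{for all real $\beta\in C_c^\infty(O)$}
\end{equation}

Let $\rho\geq0$ be a smooth function of integral $1$, supported so near $0$ that $\beta_x=\rho(x-\cdot)$ is supported in $O$ for all $x\in L_n$. For these $x$,
\[
H_{\rho*\mu_n}(x)=\int H_\rho(x-t)\,d\mu_n(t)=-\int H_{\beta_x}\,d\mu_n=0
\]
Shrinking the support of $\rho$ and using Lemma~\ref{L2.1}, we get $\mu_n\in\calR(L_n)$. By the same lemma, any vague limit point of the $\mu_n$ has the required properties.
\end{proof}

\begin{proposition} \lb{P3.2}
Let $\mu\in\calR(\fre)$, and let $\rho\ll\mu$ be a singular measure. Then there is $f\geq0$ with $\int f\,dx=\norm{\rho}$ and $H_f=H_\rho$ a.e.\ on $\fre$.
\end{proposition}

\begin{proof}
Write $d\rho=g^2\,d\mu$, where $g\geq0$ lies in $L^2(\mu)$ and vanishes off a null set. On $\bbC_+$, define
\begin{equation} \lb{3.4}
D=F_\mu+i \qquad\qquad S=F_\rho-\f{(F_{g\mu})^2}{D}
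\end{equation}
For fixed $z\in\bbC_+$ and $c=F_{g\mu}(z)/D(z)$, we have
\[
S(z)=\int\f{\abs{g(t)-c}^2}{t-z}\,d\mu(t)+i\abs{c}^2
\]
so $\Ima S\geq0$. Since $\abs{D}\geq1$, $-iyS(iy)\to\norm{\rho}$. Hence $S=F_\tau$ for a measure with $\norm{\tau}=\norm{\rho}$.

The boundary values of $F_\rho$ and $F_{g\mu}$ are real a.e., and those of $D$ are purely imaginary a.e.\ on $\fre$. Therefore $H_\tau=H_\rho$ a.e.\ on $\fre$, and the a.c.\ part of $\tau$ is
\begin{equation} \lb{3.5}
(F_{g\mu})^2\,d\lambda \qquad\text{where}\quad d\lambda=\f1\pi\Ima\biggl(\f{-1}{D(x+i0)}\biggr)dx
\end{equation}
It remains to show that this part has mass $\norm{\rho}$, for then $\tau$ is a.c.

Extend $D$ by $D(\bar z)=\overline{D(z)}$. The representing measure of the Herglotz function $D$ is $dm=d\mu+\pi^{-1}dx$. That of the bounded Herglotz function $-1/D$ is $\lambda$. So, with $k_z(t)=(t-z)^{-1}$, we have for nonreal $z\neq w$
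\[
\int k_zk_w\,dm=\f{D(z)-D(w)}{z-w}=D(z)D(w)\int k_zk_w\,d\lambda
\]
The $k_z$ span a dense subspace of $L^2(m)$, so $k_z\mapsto D(z)k_z$ extends to an isometry of $L^2(m)$ into $L^2(\lambda)$. Let $h$ be the image of $g$. Since $g\,dm=g\,d\mu$, taking inner products with $k_{\bar z}$ and its image gives
\begin{equation} \lb{3.6}
\f{F_{g\mu}(z)}{D(z)}=\int\f{h(t)\,d\lambda(t)}{t-z} \qquad (z\notin\bbR)
\end{equation}
Subtract the values of \eqref{3.6} at $x+iy$ and $x-iy$, and let $y\downarrow0$. We find $h=-F_{g\mu}$ $\lambda$-a.e. Thus
\[
\int(F_{g\mu})^2\,d\lambda=\int\abs{h}^2\,d\lambda=\int g^2\,dm=\norm{\rho} \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
If $\mu\in\calR(\fre)$ and $\mu_\s=\sigma$, then $M_\fre(\sigma)\leq\norm{\mu}$ by \eqref{2.4}. Conversely, suppose $M_\fre(\sigma)<\infty$. Take $\mu$ from Proposition~\ref{P3.1}, and apply Proposition~\ref{P3.2} to $\rho=\mu_\s-\sigma$. The measure $d\mu-d\rho+f\,dx$ is reflectionless on $\fre$, has singular part $\sigma$, and has mass $\norm{\mu}\leq M_\fre(\sigma)$.
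\end{proof}

\section{Proof of Theorem~\ref{T1.1}} \lb{s4}

We will twice use the minimax theorem \cite{Fan} in this form: if $X$ is a compact convex subset of a locally convex space, $Y$ is convex, and $\Phi(x,y)$ is real, affine in each variable, and continuous in $x$, then
\[
\min_x\sup_y\Phi=\sup_y\min_x\Phi
\]

\begin{lemma} \lb{L4.1}
Let $K\neq\emptyset$ be a compact null set. Then
\begin{equation} \lb{4.1}
I_\fre(K)=\sup_{\theta\in\calT(\fre\setminus K)}\ \min_{x\in K}F_\theta(x)
\end{equation}
Suppose $I_\fre(K)=\infty$, and let $\fre_j\subset\fre$ be Borel sets with $\abs{\fre\setminus\fre_j}\to0$. Then for any $N,\delta>0$, there are $j$ and
\[
\theta\in\calT(\{t\in\fre_j\mid0<\dist(t,K)<\delta\})
\]
with $F_\theta\geq N$ on $K$.
\end{lemma}

\begin{proof}
For a probability measure, $\sigma$, on $K$, \eqref{2.3} gives $\int_\fre\abs{F_\sigma}\,dx=\sup_\theta\int F_\theta\,d\sigma$. Each $F_\theta$ is continuous on $K$, so the minimax theorem yields \eqref{4.1}.

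If $I_\fre(K)=\infty$, pick a compact $L\subset\fre\setminus K$ and $\abs{\theta}\leq\chi_L$ with $F_\theta\geq N+1+\abs{\fre}/\delta$ on $K$. Restricting $\theta$ to $L'=\{t\in L\mid\dist(t,K)<\delta\}$ changes $F_\theta$ on $K$ by at most $\abs{\fre}/\delta$. For large $j$, there is a compact $L''\subset L'\cap\fre_j$ with $\abs{L'\setminus L''}<\dist(L,K)$. Restricting further to $L''$ changes $F_\theta$ on $K$ by at most $1$.
\end{proof}

\begin{proposition} \lb{P4.2}
Let $K\neq\emptyset$ be a compact null set with $I_\fre(K)=\infty$. Then
\begin{itemize}
\item[(1)] $\abs{\nu}(K)=0$ for every real measure with $\int_\fre\abs{H_\nu}\,dx<\infty$;
\item[(2)] there is a real $\theta$ with $\abs{\theta}\leq\chi_\fre$ and $\limsup_{y\downarrow0}\Real F_\theta(x+iy)=\infty$ for all $x\in K$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $Z$ be a Borel null set carrying $\abs{\nu_\s}$, and put
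\[
\fre_j=\Bigl\{t\in\fre\setminus Z\Bigm|\sup_{0<y<1}\abs{F_\nu(t+iy)}\leq j\Bigr\}
\]
Apply Lemma~\ref{L4.1} with $N=n$ and $\delta=1/n$. Call the resulting function $\theta_n$ and the associated compact set $L_n$. Since $K$ is a compact null set, $\abs{L_n}\to0$. Let
\begin{equation} \lb{4.2}
\psi_n=\f{\varphi_{\theta_n}-1}{\varphi_{\theta_n}+1}
\end{equation}
Since $\Real\varphi_{\theta_n}\geq0$, we have $\abs{\psi_n}\leq1$. Also, $\psi_n$ is analytic off $L_n$, real on $\bbR\setminus L_n$, and zero at infinity. So $\psi_n=F_{\beta_n}$, where $\beta_n=\pi^{-1}\Ima\psi_n(\cdot+i0)$ obeys $\abs{\beta_n}\leq\pi^{-1}\chi_{L_n}$. By Fubini's theorem,
\begin{equation} \lb{4.3}
\int\Real\psi_n(x+iy)\,d\nu(x)=-\int\beta_n(t)\Real F_\nu(t+iy)\,dt
\end{equation}
The limit $\psi_n(x+i0)$ exists Lebesgue a.e.\ and at all $x\notin L_n$, hence $\abs{\nu}$-a.e. As $L_n$ lies in some $\fre_j$, dominated convergence applies to both sides of \eqref{4.3} as $y\downarrow0$. Thus
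\begin{equation} \lb{4.4}
\biggl|\int\Real\psi_n(x+i0)\,d\nu(x)\biggr|\leq\int_{L_n}\abs{H_\nu}\,dt
\end{equation}
As $n\to\infty$, $F_{\theta_n}(x)$ tends to $\infty$ for $x\in K$ and to $0$ for $x\notin K$. So $\psi_n\to\chi_K$ boundedly, and \eqref{4.4} gives $\nu(K)=0$. The same argument applies to each compact subset of $K$, so $\abs{\nu}(K)=0$.

\smallskip
(2) We choose inductively disjoint compact sets $L_n\subset\fre\setminus K$, functions $\abs{\theta_n}\leq\chi_{L_n}$ with $F_{\theta_n}\geq1$ on $K$, and $y_n\downarrow0$. Given $\theta_1,\dots,\theta_n$, pick $y_n$ so small that
\[
\Real F_{\theta_1+\dots+\theta_n}(x+iy_n)\geq n-1 \qquad (x\in K)
\]
Then get $\theta_{n+1}$ from Lemma~\ref{L4.1}, with $\delta$ so small that $L_{n+1}$ misses the earlier sets and $\abs{L_{n+1}}\leq2^{-n}y_n$. For $\theta=\sum\theta_n$, we have $\Real F_\theta(x+iy_n)\geq n-2$ on $K$.
\end{proof}

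\begin{proof}[Proof of Theorem~\ref{T1.5}]
Proposition~\ref{P3.2} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), take $d\nu=d\sigma-f\,dx$. The implication (i)$\Rightarrow$(iv) is \eqref{1.3}. By Proposition~\ref{P4.2}, each of (iii) and (iv) implies (v). We prove (v)$\Rightarrow$(i) by Rainwater's argument.

The set $X=\{\mu\in\calR(\fre)\mid\norm{\mu}\leq1\}$ is convex and, by Lemma~\ref{L2.1}, vaguely compact. Take $\mu_n\in X$ along which the mass of the $\mu_n$-a.c.\ part of $\sigma$ tends to its supremum over $X$. Let $\sigma'$ be the part of $\sigma$ which is singular to $\sum2^{-n}\mu_n\in X$. By maximality and convexity, $\sigma'$ is singular to every $\mu\in X$. We must show that $\sigma'=0$.

For $\mu\in X$ and $u\in C_0(\bbR)$ with $0\leq u\leq1$, let
\[
\Phi(\mu,u)=\int u\,d\mu+\int(1-u)\,d\sigma'
\]
By mutual singularity, $\inf_u\Phi(\mu,u)=0$ for each $\mu$. The minimax theorem, applied to $-\Phi$, gives $u_n$ with $\Phi(\mu,u_n)\leq2^{-n}$ for all $\mu\in X$. So the set $\{x\mid u_n(x)\to1\}$ carries $\sigma'$ and has $\mu$-measure zero for all $\mu\in X$. If $\sigma'\neq0$, this set contains a compact null set, $K$, with $\sigma(K)>0$. By Theorem~\ref{T1.3}, $I_\fre(K)=\infty$, contrary to (v).
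\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Theorem~\ref{T1.3} with $A=\fre$ gives (a)$\Leftrightarrow$(b). For (a)$\Rightarrow$(c), apply (iii)$\Rightarrow$(i) of Theorem~\ref{T1.5} to $\sigma=\abs{\nu_\s}$. For (c)$\Rightarrow$(d), take the difference of the two measures. For (d)$\Rightarrow$(a), compare with the zero measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.2}]
The first statement is immediate. If (b) fails, Theorem~\ref{T1.3} gives a probability measure $\mu\in\calR(\fre)$, supported on $\fre$, with $\mu_\s\neq0$. We realize it by the usual inverse construction (see \cite{SY,PR2}). Write
\[
-F_\mu(z)^{-1}=z-b_0+F_\tau(z)
\]
The measure $\tau$ has compact support, has a nonzero a.c.\ part on $\fre$, and consists of isolated atoms off $\fre$. Let $\tau_-=\f12\tau\restriction\fre$ and $\tau_+=\tau-\tau_-$. Let $J$ have diagonal entry $b_0$ at site $0$, joined by the off-diagonal entries $\norm{\tau_\pm}^{1/2}$ to the half-line matrices with spectral measures $\tau_\pm/\norm{\tau_\pm}$. Then $\mu$ is the spectral measure of $\delta_0$.

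For a.e.\ $x\in\fre$, $F_{\tau_+}(x+i0)$ is the complex conjugate of $b_0-x-F_{\tau_-}(x+i0)$. So the Weyl solutions, $u^\pm$, normalized by $u_0^\pm=1$, are complex conjugates there. Each diagonal Green's function is $u_n^+u_n^-$ divided by the Wronskian, and so is purely imaginary. Thus $J$ is reflectionless on $\fre$.

The essential spectrum of $J$ lies in $\fre$. An eigenvector with eigenvalue outside $\fre$ would vanish at site $0$, because $\mu$ is supported on $\fre$. The eigenvalue would then be an atom of $\tau_-$, which is impossible.
\end{proof}

\section{Sets of Cantor Type} \lb{s5}

\begin{proof}[Proof of Theorem~\ref{T1.7}]
Let $\sigma$ be a probability measure on $K$. Off $[a,b]$, we have $\abs{F_\sigma(t)}=\int\abs{t-x}^{-1}\,d\sigma(x)$. On a gap $G$, $F_\sigma$ is increasing, so $F_\sigma(m_G)$ is a median of $F_\sigma$ on $\fre\cap G$. A median minimizes the $L^1$ distance to a constant, so
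\begin{align}
\int_{\fre\cap G}\abs{F_\sigma}\,dt&\geq\int_{\fre\cap G}\abs{F_\sigma(t)-F_\sigma(m_G)}\,dt\notag\\
&=\int\!\!\int_{\fre\cap G}\f{\abs{t-m_G}}{\abs{t-x}\,\abs{m_G-x}}\,dt\,d\sigma(x) \lb{5.1}
\end{align}
Here we used that $(t-x)(m_G-x)>0$ for $x\in K$. Summing,
\begin{equation} \lb{5.2}
\int_\fre\abs{F_\sigma}\,dt\geq\int U\,d\sigma
\end{equation}
which gives the lower bound.

Equality holds in \eqref{5.2} if $F_\sigma(m_G)=0$ for all $G$, so for the upper bound, it suffices to find such a $\sigma$. Let $a_G$ be the left endpoint of $G$, and define
\[
F(z)=\f{1}{b-z}\exp\biggl(\sum_G\int_{a_G}^{m_G}\f{dt}{t-z}\biggr)
\]
Its argument is $\pi$ times the harmonic measure of $(b,\infty)\cup\bigcup_G(a_G,m_G)$, and $-zF(z)\to1$ at infinity. So $F=F_\sigma$ for a probability measure, $\sigma$. The factor belonging to $G$ is $(m_G-z)/(a_G-z)$. Hence $F$ is analytic and real on $\bbR\setminus K$, so that $\sigma$ is supported on $K$, and $F(m_G)=0$.
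\end{proof}

We write $\asymp$ for comparability with absolute constants, and $c_G$ for the center of $G$. In all our examples, $\fre\subset[a,b]$, and $\fre\cap G$ has positive measure and lies at distance at least $\abs{G}/8$ from the ends of $G$. Then
\begin{equation} \lb{5.3}
U(x)\asymp\sum_G\f{\abs{G}^2}{\abs{x-c_G}^2}\,v_G \qquad\qquad v_G=\f{1}{\abs{G}^2}\int_{\fre\cap G}\abs{t-m_G}\,dt
\end{equation}
The centers of the gaps of a given length $\ell$ are $\ell$-separated and at distance at least $\ell/2$ from $K$. So for $x\in K$,
\begin{equation} \lb{5.4}
\sum_{\abs{G}=\ell}\f{\ell^2}{\abs{x-c_G}^2}\leq C
\end{equation}
For the middle thirds set, every $x\in K$ is, for each $k$, within $\f32\,3^{-k}$ of the center of a gap of length $3^{-k}$. If $v_G=v_k$ for all gaps of that length, we conclude that
\begin{equation} \lb{5.5}
I_\fre(K)\asymp\sum_kv_k
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.8}]
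Let $\fre$ be either set. Each point of $\fre\setminus K$ lies in a nondegenerate interval inside $\fre$. By \eqref{1.2}, $\mu_\s(\fre\setminus K)=0$ for all $\mu\in\calR(\fre)$. So by Theorem~\ref{T1.3}, $\fre$ is an AC set if and only if $I_\fre(K)=\infty$.

We can take $m_G=c_G$. For $\fre^{(1)}$, $v_k=\veps_k^2/4$, while for $\fre^{(2)}$, $v_k=\veps_k/6$. Thus \eqref{1.11} follows from \eqref{5.5}.

For $x\in K$, the number of gaps of length $3^{-k}$ within distance $3^{j-k}$ of $x$ is $O(2^j)$. It follows that $\sum_{\abs{G}=3^{-k}}\abs{G}/\abs{x-c_G}\asymp1$, and so $\int_\fre\abs{t-x}^{-1}\,dt\asymp\sum\veps_k$. Now use \eqref{1.4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.9}]
Let $K_0=[0,1]$ and $\ell_0=1$. Given odd integers $N_k\geq5$, cut each component of $K_{k-1}$ into $N_k$ pieces of length $\ell_k=\ell_{k-1}/N_k$, and get $K_k$ by removing the interiors of the even numbered pieces. Then $K=\bigcap K_k$ is a compact null set. Form $\fre$ by adding to $K$, in each gap of length $\ell_k$, the concentric closed interval of length $2^{-k}\ell_k$. By \eqref{5.3} and \eqref{5.4}, $U\leq C\sum4^{-k}$ on $K$. By Theorems~\ref{T1.7} and \ref{T1.3}, $\fre$ is not an AC set, whatever the $N_k$ are.

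Let $x\in\fre$ and $4\ell_k\leq r<4\ell_{k-1}$. If $x\notin K_{k-1}$, then $x$ lies in an interval of $\fre$ of length at least $2^{1-k}\ell_{k-1}>2^{-k-1}r$. If $x\in K_{k-1}$, then $(x-r,x+r)$ meets the component of $K_{k-1}$ containing $x$ in an interval of length
\[
s\geq\min(r,\ell_{k-1})\geq\max(4\ell_k,r/4)
\]
This interval contains at least $s/(8\ell_k)$ gaps of length $\ell_k$. In both cases,
\[
\abs{\fre\cap(x-r,x+r)}\geq2^{-k-5}r
\]
It remains to pick the $N_k$ so large that for all $k\geq2$, $\omega(r)\leq2^{-k-5}$ when $r<4\ell_{k-1}$, and to take $r_0=4\ell_1$.
\end{proof}

\section{Changes of Variable} \lb{s6}

\begin{proof}[Proof of Theorem~\ref{T1.10}\,{\rm(1)}]
For $x,t$ in a bounded interval containing $\fre$,
\begin{equation} \lb{6.1}
\biggl|\f{f'(t)}{f(x)-f(t)}-\f{1}{x-t}\biggr|\leq C\,\f{\omega(\abs{x-t})}{\abs{x-t}}
\end{equation}
Let $\sigma$ be a probability measure on a compact null set $K\subset\fre$, and let $f_*\sigma$ be its image. Then
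\[
\int_{f(\fre)}\abs{F_{f_*\sigma}}\,dt=\int_\fre\,\biggl|\int\f{f'(t)\,d\sigma(x)}{f(x)-f(t)}\biggr|\,dt
\]
The integral in $t$ of the right side of \eqref{6.1} is bounded uniformly in $x$. So $I_{f(\fre)}(f(K))$ and $I_\fre(K)$ are finite or infinite together. Both $f$ and $f^{-1}$ preserve compact null sets, so \eqref{2.8} and Theorem~\ref{T1.3} complete the proof.
\end{proof}

For the second part, we shift the intervals of $\fre^{(1)}$ slightly. Each of the two configurations allows singular mass on the Cantor set, but no singular measure suits both.

\begin{proof}[Proof of Theorem~\ref{T1.10}\,{\rm(2)}]
Let $\eta_k=c\,\omega(3^{-k})$, with $c$ chosen so that $\eta_1=\f{1}{20}$. Then $\eta_k\downarrow0$ and $S_k=\eta_1^2+\dots+\eta_k^2\to\infty$. Put $\veps_k=\eta_kS_1/(2S_k)$. By the Abel--Dini theorem,
\begin{equation} \lb{6.2}
\veps_k\leq\tfrac12\eta_k \qquad \sum\veps_k^2<\infty \qquad \sum\veps_k\eta_k=\infty
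\end{equation}
Let $K$ be the middle thirds set, and let $\fre_0$ be the set $\fre^{(1)}$ of Theorem~\ref{T1.8} for these $\veps_k$.

Fix a smooth $\beta$ supported in $(-\f12,\f12)$, with $\beta=1$ on $[-\f14,\f14]$ and $\abs{\beta'}\leq10$. Define
\begin{equation} \lb{6.3}
f(t)=t+\sum_k\ \sum_{\abs{G}=3^{-k}}\eta_k3^{-k}\beta\bigl(3^k(t-c_G)\bigr)
\end{equation}
The terms have disjoint supports and $\eta_k\to0$, so the differentiated series converges uniformly. Thus $f$ is $C^1$, $\abs{f'-1}\leq\f12$, and on $K$, we have $f(t)=t$ and $f'(t)=1$. For $x,t$ in the closure of a gap of length $3^{-k}$, concavity of $\omega$ gives
\[
\abs{f'(x)-f'(t)}\leq C\omega(3^{-k})3^k\abs{x-t}\leq C\omega(\abs{x-t})
\]
Since $f'=1$ outside the gaps, this holds for all $x,t$ with $2C$ in place of $C$. So $f$ belongs to the class considered.

Let $\fre_1=f(\fre_0)$. In a gap of length $3^{-k}$, $\fre_0\cup\fre_1$ consists of two disjoint intervals of length $\veps_k3^{-k}$ whose centers are $\eta_k3^{-k}$ apart. For this set, $v_k=\veps_k\eta_k$. By \eqref{5.5} and \eqref{6.2},
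\begin{equation} \lb{6.4}
I_{\fre_0}(K)<\infty \qquad\qquad I_{\fre_0\cup\fre_1}(K)=\infty
\end{equation}

Pick a probability measure, $\sigma$, on $K$ with $\int_{\fre_0}\abs{H_\sigma}\,dx<\infty$. It obeys the equivalent conditions of Theorem~\ref{T1.5} for $\fre_0$. By \eqref{6.4}, it violates them for $\fre_0\cup\fre_1$. If condition (iv) holds for two sets, it clearly holds for their union. So $\sigma$ violates the conditions for $\fre_1$. Using (v), first for $\fre_1$ and then for $\fre_0$, we find a compact $K'\subset K$ with $\sigma(K')>0$ and
\begin{equation} \lb{6.5}
I_{\fre_1}(K')=\infty \qquad\qquad I_{\fre_0}(K')<\infty
\end{equation}

Finally, we cover $K\setminus K'$ by intervals. For $j\geq1$, the set
\[
Z_j=\{x\in K\mid2^{-j}\leq\dist(x,K')\leq2^{1-j}\}
\]
is compact and null. Let $P_j\supset Z_j$ be a finite union of nondegenerate closed intervals, each meeting $Z_j$, of total length at most $4^{-j}$. The $P_j$ accumulate only on $K'$, so
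\[
\fre=\fre_0\cup\bigcup_jP_j
\]
is compact. For $x\in K'$, $\int_{P_j}\abs{t-x}^{-1}\,dt\leq2^{1-j}$. Hence $I_\fre(K')\leq I_{\fre_0}(K')+2<\infty$, and $\fre$ is not an AC set.

Now let $\mu\in\calR(f(\fre))$. Since $f(\fre)\supset\fre_1$, \eqref{6.5} and Theorem~\ref{T1.3} give $\mu_\s(K')=0$. Since $f(K')=K'$, every point of $f(\fre)\setminus K'$ lies in a nondegenerate interval inside $f(\fre)$. By \eqref{1.2}, $\mu_\s(f(\fre)\setminus K')=0$. Thus $f(\fre)$ is an AC set.
\end{proof}

\end{document}
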